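\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\nul}{null}
\DeclareMathOperator{\diag}{diag}
\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathbb K}
\newcommand{\OO}{\mathcal O}
\newcommand{\Kr}{\mathcal K}
\newcommand{\e}{\varepsilon}
\renewcommand{\labelenumi}{(\roman{enumi})}

\begin{document}

\title{Explicit Recursive Formulas in Spectral Perturbation Analysis without a Generic Condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Under an analytic perturbation $A(\e)$, an eigenvalue of $A(0)$ splits into Puiseux series. Welters gave recursive formulas for these series and their eigenvectors, and a bound on the number of derivatives of $A$ that they use, under a generic condition that forces a single Jordan block. We remove this condition and replace the bound by the exact number. Our formulas give all coefficients of the eigenvalues, eigenprojections and eigenvectors, for every Jordan structure and every analytic perturbation. For each $A$ and each order $s$ we find the least number of derivatives that determine the eigenvalues through $\e^s$, and the least number that determine the eigenpairs. If the Jordan blocks have sizes $m_1\ge\dots\ge m_g$, the first number is at most $\max_r\{(m_1+\dots+m_r)s-r+1\}$, and the integer part of this bound is attained for every Jordan structure and every $s$.
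\end{abstract}

\noindent\textbf{Key words.} Matrix perturbation theory, derogatory eigenvalue, nongeneric perturbation, Puiseux series, recursive formula, finite determinacy

\noindent\textbf{AMS subject classifications.} 15A18, 15A21, 41A58, 47A55, 47A56

\section{Introduction}

Let $A(\e)=\sum_{j\ge0}A_j\e^j$ be a convergent series of complex $n\times n$ matrices. Fix an eigenvalue $\lambda_0$ of $A_0$, with algebraic multiplicity $m$ and Jordan blocks of sizes $m_1\ge\dots\ge m_g$. The $m$ eigenvalues of $A(\e)$ that tend to $\lambda_0$ form the $\lambda_0$-group, and we call them its \emph{branches}. The branches and their eigenvectors are given by convergent Puiseux series \cite{Baum,Kato}. Two questions arise when these series are needed in practice. How are their coefficients obtained from the $A_j$? How many of the $A_j$ must be known to reach a given order?

Welters \cite[Theorem 3.1, Corollary 3.2]{Welters} treated both questions under the generic condition
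\begin{equation}\label{generic}
\frac{\partial}{\partial\e}\det(\lambda I-A(\e))\Big|_{(\e,\lambda)=(0,\lambda_0)}\ne0 .
\end{equation}
It implies that $g=1$ and that the branches are the conjugates of one series $\lambda_0+\alpha_1\e^{1/m}+\cdots$ with $\alpha_1\neq0$. He gave a recursion for all coefficients, and showed that the $k$th ones use only $A_0,\dots,A_{\lfloor(m+k-1)/m\rfloor}$. Condition \eqref{generic} fails at every derogatory eigenvalue, and symmetry can rule it out even for a single block \cite{Mandal}. This paper answers both questions with no assumption other than analyticity.

\subsection*{Main Results}

Theorem \ref{main} gives the recursion. It computes each eigenvalue coefficient together with the spectral projection of the branches that have not yet separated. It uses only matrix products, traces and the roots of scalar polynomials, and it needs no Jordan basis. In all but at most $m-1$ steps the new coefficient is simply a trace. The eigenvectors then follow from a linear recursion. Under \eqref{generic} we also obtain a closed formula for each eigenvalue coefficient (Corollary \ref{closed}).

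Let $N_{\rm val}(s)$ be the least $N$ such that $A_0,\dots,A_N$ determine the branches through the term $\e^s$. Let $N_{\rm vec}(s)$ be the same number for the eigenpairs. Theorems \ref{val} and \ref{vec} show that, for every $A$,
\[
N_{\rm val}(s)=\lfloor\rho(s)\rfloor,\qquad N_{\rm vec}(s)=\lfloor\tau(s)\rfloor .
\]
Here $\rho(s)$ is the order of the pole of the resolvent at distance $\e^s$ from the branches, and $\tau(s)$ is read from a Krylov determinant. The number $\tau(s)$ is infinite exactly when some branch keeps two independent eigenvectors for $\e\ne0$. Under \eqref{generic}, both numbers at $s=k/m$ equal Welters's bound.

Theorem \ref{jordan} gives the best possible bounds for $\rho$ in terms of $A_0$ alone:
\[
\min\Big\{m_1s,\ s+1-\frac1{m_1}\Big\}\le\rho(s)\le\max_{1\le r\le g}\big\{(m_1+\dots+m_r)s-r+1\big\}.
\]
Consequently, a change of $A$ by an analytic term $O(\e^M)$, $M\ge1$, moves the branches by $O(\e^\kappa)$, where
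\[
\kappa=\min_{1\le r\le g}\frac{M+r-1}{m_1+\dots+m_r}.
\]
This exponent cannot be improved. For $M=1$ it is the classical exponent $1/m_1$, and for large $M$ it is $(M+g-1)/m$.

\subsection*{Example}

Consider
\begin{equation}\label{example}
A(\e)=\begin{bmatrix}0&1&0\\0&0&\e\\ \e&0&\e\end{bmatrix},\qquad \det(zI-A)=z^3-\e z^2-\e^2 .
\end{equation}
The eigenvalue $\lambda_0=0$ has blocks of sizes $2$ and $1$. Both \eqref{generic} and Lidskii's nondegeneracy condition \cite{Lidskii,MBO} fail. With $t=\e^{1/3}$, the formulas of \S3 give the branch
\[
\lambda=t^2+\tfrac13t^3+\tfrac19t^4+\cdots,
\]
whose eigenvector is $(1,\lambda,\lambda^2/\e)^T$.

Let $s\ge2/3$ and $z=\lambda+w\e^s$, with $w$ generic. The determinant of $zI-A$ has order $s+4/3$ in $\e$. Its adjugate has order $2/3$, attained by the entry $z-\e$. So $\rho(s)=s+2/3$. Thus $A_0$ and $A_1$ fix the coefficients of $t^2$ and $t^3$ in $\lambda$, but not that of $t^4$.

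Indeed, adding $c\e^2$ to the $(2,1)$ entry changes $\lambda$ by $ct^4/3+\cdots$. It changes the last entry of the eigenvector by $-ct^3/3+\cdots$. So here $N_{\rm vec}(1)>N_{\rm val}(1)=1$.

\subsection*{Comparison to Known Results}

The closest work is \cite{Welters}, which builds on recursions for linear perturbations in \cite{VL,Baum}. Chen and Ju \cite{CJ} recently rederived the recursion, again under \eqref{generic}, and named the nongeneric case as a direction for further work. Keane and Szab\'o \cite{KS} relate the eigenvalue coefficients to a normal form under the same condition. The sharpness of Welters's bound for eigenvalues can be read from their result. For general Jordan structures and nongeneric perturbations, the formulas in \cite{Lidskii,MBO,ME,ABG,Xu,Mandal,SS} concern leading terms.

It has long been known that the higher terms can be \emph{computed} in every case, by applying the Newton--Puiseux algorithm to the characteristic polynomial or by matrix reduction \cite{JP}. Theorem \ref{main} supplies one set of matrix formulas for all cases, and its ingredients are classical. It extends Kato's reduction process \cite[\S II.2.3]{Kato}, which requires semisimple eigenvalues, by means of the standard series for lifting idempotents. Traces of powers are used for leading terms in \cite{SS}. The rank test for the order of a pole goes back to Sain and Massey \cite{SM}. The eigenvector recursion is a variant of the null space method of Avrachenkov and Haviv \cite{AH}.

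The main new results are the exact counts and the sharp bounds of \S2, which to our knowledge have not appeared before. Caruso, Roe and Vaccon \cite{CRV} find the optimal precision of a simple eigenvalue of a $p$-adic matrix, provided the input precision is large enough. Our counts hold at every order and allow multiple branches. A related stability question for differential systems is studied in \cite{LS}. The equivalence of (ii) and (iii) in Theorem \ref{val} is the familiar one between two definitions of the pseudospectrum \cite{TE}. Our counts refer to the $\lambda_0$-group as a whole; a single branch may need fewer derivatives.

\subsection*{Overview}

Section 2 states the results on the number of derivatives, and \S3 states the recursive formulas. All proofs are in \S4. Two facts from linear algebra are collected in the appendix.

\subsection*{Notation}

We write $\K$ for the algebraically closed field of convergent Puiseux series in $\e$, $\ord$ for the lowest exponent, and $\OO=\{a\in\K:\ord a\ge0\}$. The \emph{residue} of $a\in\OO$ is its constant term $\bar a$. The order of a vector or matrix is the least order of its entries, and a \emph{unit vector} is one of order $0$. Eigenvalues and eigenvectors of $A$ are taken over $\K$. The branches, listed with multiplicity, are $\lambda_1,\dots,\lambda_m$.

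Let $F\neq0$ be a polynomial over $\K$ in some complex variables. Then $\ord F$ is the least order of its coefficients. Its \emph{initial form} $\ini F$ is the complex polynomial that multiplies $\e^{\ord F}$, and its \emph{leading term} is $\e^{\ord F}\ini F$. Leading terms are multiplicative, so these notions extend to rational functions. For complex values of the variables outside a proper algebraic set, taking the leading term commutes with evaluation.

The coefficient of $t^k$ in $F$ is $[t^k]F$. We write $z-A$ for $zI-A$, and $e_i$ for the standard basis vectors. Finally, $n_r=m_1+\dots+m_r$, where $m_i=0$ for $i>g$.

\section{The Number of Derivatives Needed}

In this section $s>0$ is rational and $N\ge0$ is an integer. Two scalars \emph{agree through order $s$} if their difference has order greater than $s$. Two unit vectors $x,y$ agree through order $s$ if $\ord(x-cy)>s$ for some $c\in\K$. The equivalence classes are called \emph{$s$-jets}. An \emph{eigenpair} consists of a branch and a unit eigenvector for it.

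A \emph{continuation} of $A_0,\dots,A_N$ is an analytic matrix with these first $N+1$ coefficients. We say that $A_0,\dots,A_N$ \emph{determine the eigenvalues through order $s$} if all continuations have the same $s$-jets of branches, with multiplicities. They \emph{determine the eigenpairs through order $s$} if all continuations have the same set of $s$-jets of eigenpairs.

An \emph{approximate eigenpair of order $M$} is a pair $(z,x)$ over $\K$ with
\[
\ord(z-\lambda_0)>0,\qquad \ord x=0,\qquad \ord\big((A-z)x\big)\ge M .
\]
These are the solutions of the perturbation equations below order $M$. For a branch $\lambda$ and a complex variable $w$, put
\begin{equation}\label{rho}
\rho(\lambda,s)=-\ord\,(\lambda+w\e^s-A)^{-1},\qquad \rho(s)=\max_{\lambda}\rho(\lambda,s).
\end{equation}

\begin{theorem}\label{val}
The following statements are equivalent.
\begin{enumerate}
\item $A_0,\dots,A_N$ determine the eigenvalues through order $s$.
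\item For every approximate eigenpair $(z,x)$ of order $N+1$, the scalar $z$ agrees with a branch through order $s$.
\item $\rho(s)<N+1$.
\end{enumerate}
Hence $N_{\rm val}(s)=\lfloor\rho(s)\rfloor$. When these statements fail, the $s$-jets can be changed by altering a single entry of $A_{N+1}$.
\end{theorem}

To treat eigenvectors, use an analytic similarity to write $A$ as $C\oplus C'$, where $C$ is $m\times m$ and carries the $\lambda_0$-group \cite[\S II.4.2]{Kato}. For a row vector $\ell$ and an $m\times m$ matrix $X$, let $\Kr(\ell,X)$ be the determinant with rows $\ell,\ell X,\dots,\ell X^{m-1}$.

If some branch has an eigenspace of dimension greater than one, put $\tau(s)=\infty$. Otherwise choose, for each branch, a unit eigenvector $x$ of $C$ and a matrix $S\in GL_m(\OO)$ with first column $x$. Set
\[
\ell_x(u)=(\e^su_1,u_2,\dots,u_m)S^{-1}.
\]
Regard $\Kr(\ell_x(u),C+E)$ as a polynomial in $u$ and the entries of $E$. Let $\omega_j(x)$ be the order of its part of degree $j$ in $E$. By Proposition \ref{krylov}, $\omega_0(x)$ is finite. Put
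\begin{equation}\label{tau}
\tau(s)=\max\Big\{s,\ \max_{x,\ j\ge1}\frac{\omega_0(x)-\omega_j(x)}{j}\Big\}.
\end{equation}

\begin{theorem}\label{vec}
The following statements are equivalent.
\begin{enumerate}
\item $A_0,\dots,A_N$ determine the eigenpairs through order $s$.
\item Every branch has a one-dimensional eigenspace, and every approximate eigenpair of order $N+1$ agrees with an eigenpair through order $s$.
\item $\tau(s)<N+1$.
\end{enumerate}
Hence $N_{\rm vec}(s)=\lfloor\tau(s)\rfloor\ge N_{\rm val}(s)$.
\end{theorem}

In both theorems, (i) holds for $A$ exactly when it holds for the Taylor polynomial of $A$ of degree $N$. So (iii) can be tested without knowing any later coefficient.

\begin{theorem}\label{jordan}
Put
\[
\rho_-(s)=\min\{m_1s,\ s+1-1/m_1\},\qquad \rho_+(s)=\max_{1\le r\le g}\,(n_rs-r+1).
\]
Then $\rho_-(s)\le\rho(s)\le\rho_+(s)$. For every $A_0$ and $\lambda_0$, each of the two bounds is attained, for all $s$ at once, by some linear perturbation $A_0+\e A_1$.
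\end{theorem}

\begin{corollary}\label{special}
\begin{enumerate}
\item If $g=1$, then for every analytic perturbation
\[
N_{\rm vec}(s)=N_{\rm val}(s)=\Big\lfloor\max_i\sum_{j=1}^m\min\{s,\ord(\lambda_i-\lambda_j)\}\Big\rfloor .
\]
Under \eqref{generic}, and for $s=k/m$ with $k\ge1$, this is $\lfloor(m+k-1)/m\rfloor$.
\item If $g$ is arbitrary and the branches are distinct, then $N_{\rm vec}(s)\le s+\theta$, where $\theta=\max_i\sum_{j\ne i}\ord(\lambda_i-\lambda_j)$.
\end{enumerate}
\end{corollary}

\begin{remark}
The bound $\rho_+$ depends on analyticity and does not follow from the estimate $A-A_0=O(\e)$. The matrix
\[
\begin{bmatrix}0&1&0&0\\6\e^{3/2}&0&\e&0\\-8\e^{5/4}&0&0&\e\\3\e&0&0&0\end{bmatrix}
\]
satisfies this estimate, with block sizes $2,1,1$. Its characteristic polynomial is $(z-\e^{3/4})^3(z+3\e^{3/4})$. Adding $\e^2$ to the $(2,1)$ entry subtracts $\e^2z^2$ from this polynomial, which moves the triple root at order $11/12$. Yet $\rho_+(11/12)=11/6<2$.
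\end{remark}

\section{The Recursive Formulas for the Puiseux Series}

Fix $q$ such that all branches are power series in $t=\e^{1/q}$. The choice $q=\operatorname{lcm}(1,\dots,m)$ always works. Put $\alpha_0=\lambda_0$, and call $\mu_k=\sum_{j\le k}\alpha_jt^j$ \emph{admissible} if some branch equals $\mu_k+O(t^{k+1})$. Let $p_k$ be the number of such branches, with multiplicity, and let $P_k$ be the sum of their eigenprojections. The recursion starts from
\[
\mu_{-1}=0,\qquad p_{-1}=n,\qquad P_{-1}=I .
\]
Given $\mu_{k-1}$, $p=p_{k-1}$ and $P_{k-1}$, define
\begin{gather}
W=t^{-k}(A-\mu_{k-1})P_{k-1},\qquad \sigma_j=[t^0]\tr W^j,\label{W}\\
c_0=1,\qquad c_j=-\frac1j\sum_{i=1}^j\sigma_ic_{j-i},\qquad \chi_k(w)=\sum_{j=0}^pc_jw^{p-j}.\label{chi}
\end{gather}

For a matrix series $B=\sum_{j\ge0}B_jt^j$, let $T_L[B]$ be the block lower triangular matrix with blocks $B_{i-j}$, $0\le j\le i\le L$. We write $\nul$ for the dimension of the kernel, with $\nul T_{-1}=0$.

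\begin{theorem}\label{main}
For every analytic $A$ and every eigenvalue $\lambda_0$ of $A_0$, the following statements hold.
\begin{enumerate}
\item \emph{Eigenvalues.} Let $k\ge1$ and let $\mu_{k-1}$ be admissible. Then $\mu_{k-1}+\alpha_kt^k$ is admissible if and only if $\chi_k(\alpha_k)=0$. The multiplicity of this root is $p_k$. For $k=0$, $\chi_0$ is the characteristic polynomial of $A_0$.

\item \emph{Projections.} Let $k\ge0$, and let $\eta$ run over the distinct roots of $\chi_k$ other than $\alpha_k$. Then
\begin{equation}\label{proj}
\begin{gathered}
P_k=Q+(2Q-I)\sum_{j\ge1}\binom{2j-1}{j}(Q-Q^2)^j,\\
\text{where}\quad Q=P_{k-1}\prod_\eta\frac{W-\eta}{\alpha_k-\eta}.
\end{gathered}
\end{equation}
If $Q=O(t^{-d})$ with $d\ge0$, the $j$th term is $O(t^{\lfloor j/n\rfloor-(2n-1)d})$. So each Laurent coefficient of $P_k$ is a finite sum.

Along a branch $\lambda=\sum\alpha_kt^k$ we have $P_k\ne P_{k-1}$ for at most $m-1$ values of $k\ge1$. The final values $P$ and $p$ are the eigenprojection and the multiplicity of $\lambda$, and for all $k$
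\begin{equation}\label{alpha}
\alpha_k=\frac1p\sum_{j\ge0}\tr\big(A_j\,[t^{k-jq}]P\big).
\end{equation}

\item \emph{Eigenvectors.} Let $\lambda$ be a branch whose eigenspace has dimension $\gamma$. Put $B=A-\lambda=\sum B_jt^j$ and $T_L=T_L[B]$. There is an $L\ge0$ with $\nul T_L-\nul T_{L-1}=\gamma$. For such an $L$, let $(\Lambda_0,\dots,\Lambda_L)$ be the first block row of any $G$ with $T_LGT_L=T_L$. Let $\beta_0$ be the first block of a null vector of $T_L$, and for $k\ge1$ put
\begin{equation}\label{beta}
\beta_k=-\sum_{j=0}^L\Lambda_j\sum_{i=0}^{k-1}B_{k+j-i}\,\beta_i .
\end{equation}
Then $x=\sum\beta_kt^k$ converges for small $t$, and $Ax=\lambda x$. The possible $\beta_0$ form a space of dimension $\gamma$, and a basis of that space yields a basis of the eigenspace.

\item \emph{A form of \textup{(i)} that reads only the necessary derivatives.} For $k\ge1$ and admissible $\mu_{k-1}$, put $T_L(w)=T_L[A-\mu_{k-1}-wt^k]$. Let $L_k$ be the least $L\geq0$ with $\nul T_L(w)=\nul T_{L-1}(w)$ for generic $w$. The admissible values of $\alpha_k$ are exactly the values of $w$ at which the rank of the pencil $T_{L_k}(w)$ drops. This pencil contains only the $A_j$ with $j\le N_{\rm val}(k/q)$.
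\end{enumerate}
\end{theorem}

\begin{corollary}\label{trunc}
Let $q=\operatorname{lcm}(1,\dots,m)$ and $k\ge1$. The branches through $t^k$ are obtained by applying Theorem \ref{main} to the Taylor polynomial of $A$ of degree $\lfloor\rho(k/q)\rfloor$. If $\tau(k/q)$ is finite, the eigenpairs through $t^k$ are obtained, up to normalization, from the Taylor polynomial of degree $\lfloor\tau(k/q)\rfloor$. In neither case does a Taylor polynomial of lower degree determine them.
\end{corollary}

The next corollary includes \eqref{generic} as the case $h=1$, and \eqref{example} as the case $h=2$, $m=3$.

\begin{corollary}\label{closed}
Suppose that a branch begins $\lambda=\lambda_0+\alpha\e^{h/m}+\cdots$, with $\alpha\ne0$ and $\gcd(h,m)=1$. Take $q=m$, and put
\[
F=(A-\lambda_0)P_0,\qquad Y=\alpha^{-m}\e^{-h}F^m-P_0 .
\]
For $k\ge h$, let $i\in\{0,\dots,m-1\}$ satisfy $k+ih\equiv0\pmod m$. Then
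\begin{equation}\label{closedform}
\alpha_k=\frac1{m\alpha^i}\sum_{j=0}^{k-h}\binom{-i/m}{j}\,[\e^{(k+ih)/m}]\tr\big(F^{i+1}Y^j\big).
\end{equation}
\end{corollary}

\begin{remark}
One step of the eigenvalue recursion is
\[
(\mu_{k-1},P_{k-1})\xrightarrow{\eqref{W},\,\eqref{chi}}\chi_k\longrightarrow\alpha_k\xrightarrow{\eqref{proj}}(\mu_k,P_k).
\]
It does not require knowing whether the remaining branches will ever separate. In part (iii), $\gamma=1$ whenever $p=1$ or $g=1$. A value $\gamma>1$ cannot be recognized from finitely many derivatives, because every Taylor polynomial has a continuation with distinct eigenvalues.

Under \eqref{generic} we may take $q=m$. Then $\chi_1(w)=w^m-\alpha_1^m$ and $P=P_1$. We may also take $L=0$, with Welters's matrix $\Lambda$ as $G$, and \eqref{beta} then produces his normalized eigenvector.
\end{remark}

\subsection*{Example}

For \eqref{example}, take $q=3$. Here $P_0=I$ and
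\[
\tr A=\e,\qquad \tr A^2=\e^2,\qquad \tr A^3=3\e^2+\e^3 .
\]
So $\chi_1=w^3$ and $\chi_2=w^3-1$. Choose $\alpha_2=1$. Since $W=t^{-2}A$ satisfies $W^3=I+tW^2$, we get
\[
Q=\tfrac13(I+W+W^2),\qquad Q-Q^2=-\tfrac t9W^2(W+2I).
\]
Now \eqref{proj} gives $P=P_2$, and \eqref{alpha} gives every later coefficient.

Alternatively, use \eqref{closedform} with $Y=A^2/\e$. We have $\tr A^4=4\e^3+\e^4$ and $\tr A^6=3\e^4+O(\e^5)$. Hence $\alpha_3=\frac13$ and $\alpha_4=\frac13\big(1-\frac13\cdot4+\frac29\cdot3\big)=\frac19$.

\section{Proofs}

We first prove the three theorems of \S2, then Theorem \ref{main}, and then the corollaries. Throughout, $M=N+1$.

We use the following observation twice. Every approximate eigenpair $(z,x)$ of order $M$ is an eigenpair of $A+\e^ME$ for some $E$ over $\OO$. To see this, choose an entry $x_i$ of order $0$ and take $E=-\e^{-M}x_i^{-1}(A-z)xe_i^T$.

\subsection{Proof of Theorem \ref{val}}

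Fix a branch $\lambda$, and put $z=\lambda+w\e^s$ and $R=(z-A)^{-1}$. Let $E$ be a matrix over $\OO$, and let $\tilde\lambda_1,\dots,\tilde\lambda_n$ be the eigenvalues of $A+\e^ME$. Their residues are the eigenvalues of $A_0$, and
\begin{equation}\label{det}
\prod_{j=1}^n(\lambda-\tilde\lambda_j+w\e^s)=\det(z-A)\det(I-\e^MRE).
\end{equation}
The leading term of the $j$th factor depends only on the $s$-jet of $\tilde\lambda_j$. If the residue of $\tilde\lambda_j$ is not $\lambda_0$, it depends only on that residue. The initial form of this factor is divisible by $w$ exactly when $\tilde\lambda_j$ agrees with $\lambda$ through order $s$.

(iii)$\Rightarrow$(i), (ii). The last determinant in \eqref{det} has leading term $1$. So the number of $\tilde\lambda_j$ that agree with $\lambda$ through order $s$ is the same as for $E=0$. These numbers, summed over the distinct jets of branches, give $m$. Hence the $\lambda_0$-group of $A+\e^ME$ has the same $s$-jets as that of $A$. This proves (i), and (ii) follows from the observation above.

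(i)$\Rightarrow$(iii). Take $E=e_be_a^T$. If this perturbation preserves the $s$-jets, the left side of \eqref{det} has the same leading term as $\det(z-A)$. Then $\det(I-\e^MRE)=1-\e^MR_{ab}$ has leading term $1$, so $\ord R_{ab}>-M$. Letting $a$, $b$ and $\lambda$ vary gives (iii). This also proves the last assertion of the theorem.

(ii)$\Rightarrow$(iii). Suppose that $\rho(\lambda,s)\ge M$. For a generic complex $w$, the scalar $z$ agrees with no branch through order $s$, and $R$ has a column of order at most $-M$. Scale this column to a unit vector $x$. Then $(z,x)$ is an approximate eigenpair of order $M$, contrary to (ii). \qed

\subsection{Proof of Theorem \ref{vec}}

If $s\ge M$, all three statements fail: for (i) consider $A+c\e^MI$, and for (ii) replace an eigenpair $(\lambda,x)$ by $(\lambda+c\e^M,x)$, with $c\in\C$ generic. So assume that $s<M$.

\emph{Step 1: reduction to $A=C$.} Analytic similarities preserve (i) and (ii), so let $A=C\oplus C'$. Let $\Pi$ and $\tilde\Pi$ be the total projections of the $\lambda_0$-group for $A$ and for a continuation $\tilde A$. The Riesz integral gives $\tilde\Pi-\Pi=O(\e^M)$. Conjugation by
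\[
\tilde\Pi\Pi+(I-\tilde\Pi)(I-\Pi)=I+O(\e^M)
\]
makes $\tilde A$ block diagonal and does not change the $s$-jets of eigenvectors. The first block is then $C+O(\e^M)$, and every analytic matrix of that form occurs. Also, the second component of an approximate eigenvector has order at least $M$, since $C'-z$ is invertible over $\OO$. Thus (i) and (ii) hold for $A$ exactly when they hold for $C$.

Define the polynomials
\[
\Phi(\ell,E)=\Kr(\ell,C+\e^ME),\qquad \Psi_x(u,E)=\Phi(\ell_x(u),E).
\]
Statement (iii) says that all eigenspaces of $C$ are one-dimensional and that no $\ini\Psi_x$ involves $E$.

For a unit vector $y$, write $S^{-1}y=(y_1,y')^T$ and $u=(u_1,u')$, so that $\ell_x(u)y=\e^su_1y_1+u'y'$. This linear form in $u$ has two properties.
\begin{itemize}
\item[(a)] Its order is at most $s$. Hence its leading term is unchanged if we add to $y$ a vector of order greater than $s$.
\item[(b)] Its initial form is a multiple of $u_1$ exactly when $\ord y'>s$, that is, when $y$ agrees with $x$ through order $s$.
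\end{itemize}

\emph{Step 2: \textup{(iii)} implies \textup{(i)} and \textup{(ii)}.} Let $E$ be a matrix over $\OO$. By (iii), $\Psi_x(\cdot,E)$ has the same leading term as $\Psi_x(\cdot,0)$, so it is not zero. By Proposition \ref{krylov}, it is a constant times $\prod_{j=1}^m\ell_x(u)y_j$. Here the $y_j$ are unit eigenvectors of $C+\e^ME$, and each eigenvector occurs up to scaling.

By (b), the number of $y_j$ that agree with $x$ is the exponent of the highest power of $u_1$ dividing the initial form. So this number is the same as for $E=0$. These numbers are positive, and their sum over the distinct jets of eigenvectors of $C$ is $m$. Therefore $C+\e^ME$ and $C$ have the same set of $s$-jets of eigenvectors.

Since $s<M$, the $s$-jet of an eigenvector determines that of its eigenvalue, by the eigenvalue equation. This proves (i), and (ii) follows from the observation at the start of \S4.

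\emph{Step 3: each of \textup{(i)} and \textup{(ii)} implies the following statement.}
\begin{itemize}
\item[(F)] Only finitely many $s$-jets of eigenvectors occur among all the matrices $C+\e^ME$ with $E\in\C^{m\times m}$.
\end{itemize}
For (ii) this is immediate. For (i), it is enough that one of these matrices has distinct eigenvalues. This holds because the discriminant of the characteristic polynomial of $C+c\e^M\diag(1,\dots,m)$ is a nonzero polynomial in $c$.

\emph{Step 4: \textup{(F)} implies \textup{(iii)}.} Let $\phi=\ini\Phi$, and let $E$ be complex. If $\phi(\cdot,E)\ne0$, Proposition \ref{krylov} shows that it is proportional to $\prod_j\ell\bar y_j$, where the $y_j$ are unit eigenvectors of $C+\e^ME$. By (F) there are only finitely many such products $\psi$, up to scalars. The algebraic sets $\{E:\phi(\cdot,E)\in\C\psi\}$ cover $\C^{m\times m}$, so one of them is the whole space. Hence
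\[
\phi(\ell,E)=c(E)\psi(\ell)
\]
for some polynomial $c$.

We claim that $c$ is constant. For every complex column $v$, Proposition \ref{krylov} gives $\Phi(\ell,E+v\ell)=\Phi(\ell,E)$. So $c(E+v\ell)=c(E)$ whenever $\psi(\ell)\ne0$, and by continuity for all $\ell$. Every matrix is a sum of matrices $v\ell$, which proves the claim. In particular $\Phi(\cdot,0)\ne0$, so the eigenspaces of $C$ are one-dimensional.

Fix a complex row $\ell_0$ with $\psi(\ell_0)\ne0$. For all complex $E$, the scalar $\Phi(\ell_0,E)$ has the same leading term, and $\ell_0\bar y_j\ne0$ for every $j$. Normalize the $y_j$ by $\ell_0y_j=1$. They remain unit vectors, and
\[
\Psi_x(u,E)=\Phi(\ell_0,E)\prod_{j=1}^m\ell_x(u)y_j .
\]
Two normalized vectors with the same $s$-jet differ by a vector of order greater than $s$. By (a) and (F), the initial form of $\Psi_x(\cdot,E)$ therefore takes only finitely many values. For $E$ in a nonempty Zariski open set, this initial form is $(\ini\Psi_x)(\cdot,E)$. A polynomial map with finitely many values on such a set is constant. So $\ini\Psi_x$ does not involve $E$, which proves (iii).

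Finally, $N_{\rm vec}\ge N_{\rm val}$ because (ii) implies statement (ii) of Theorem \ref{val}. \qed

\subsection{Proof of Theorem \ref{jordan}}

The block $C'$ contributes no pole in \eqref{rho}. So we may assume that $A=C$ and $\lambda_0=0$. Put $f(z)=\det(z-C)$ and $R(z)=(z-C)^{-1}$.

\emph{The upper bound.} There are unimodular matrices $U(z),V(z)$ with
\[
U(z)\,(z-C(0))\,V(z)=D(z)=\diag(1,\dots,1,z^{m_g},\dots,z^{m_1}).
\]
Then $U(z-C)V=D+\e H$, with $H$ polynomial in $z$ and analytic in $\e$. Expand a minor of $D+\e H$ of size $m-e$, where $e=0$ or $1$. A term with $i$ factors from $\e H$ contains $m-e-i$ distinct diagonal entries of $D$. It is therefore divisible by $\e^iz^{m-n_{i+e}}$. The case $e=0$ gives the constraint behind the Newton diagram of \cite{MBO}:
\begin{equation}\label{stair}
\text{if the coefficient of $z^{m-j}$ in $f$ has order $h$, then }j\le n_h .
\end{equation}
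The case $e=1$ gives
\begin{equation}\label{adj}
\ord\adj(z-C)\ge m\nu-\rho_+(\nu)\qquad\text{when }\ord z=\nu>0 .
\end{equation}

Let $z=\lambda+w\e^s$, and put $\nu=\ord z=\min\{s,\ord\lambda\}$. Let $k$ be the number of branches with $\ord(\lambda_i-\lambda)>\nu$. Then
\[
\ord f(z)=\sum_i\min\{s,\ord(\lambda-\lambda_i)\}\le m\nu+k(s-\nu).
\]
Together with \eqref{adj}, this gives
\begin{equation}\label{slope}
\rho(\lambda,s)\le\rho_+(\nu)+k(s-\nu).
\end{equation}
If $\nu=s$, we are done. Otherwise $\nu=\ord\lambda$. Let $r\le g$ be the largest index that attains the maximum in $\rho_+(\nu)$. It suffices to prove that $k\le n_r$, for then the right side of \eqref{slope} is at most $n_rs-r+1$.

Write $\nu=a/b$ in lowest terms. By the choice of $r$, we have $m_i\nu<1$ for $i>r$. Since $am_i$ is an integer, $am_i\le b-1$ for these $i$. Hence, for every integer $h\geq0$,
\begin{equation}\label{integ}
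an_h\le an_r+h(b-1).
\end{equation}

Continuation around $\e=0$ permutes the branches. It multiplies the coefficient of $\e^{a/b}$ by a primitive $b$th root of unity. The $k$ branches that share the leading term of $\lambda$ thus give at least $bk$ branches of order $\nu$.

Let $j$ be the number of branches of order at most $\nu$, and let $h$ be the sum of their orders. Then
\[
ak\le h\le ja/b .
\]
The product of these $j$ branches is the unique term of least order in the $j$th elementary symmetric function of all the branches. So $h$ is the order of the coefficient of $z^{m-j}$ in $f$, and it is an integer. By \eqref{stair} and \eqref{integ},
\[
bh\le aj\le an_h\le an_r+h(b-1).
\]
Thus $ak\le h\le an_r$, and $k\le n_r$ as required.

\emph{The lower bound.} Suppose that $0<\ord z=\nu<1/m_1$. Then $(z-C(0))^{-1}$ has order $-m_1\nu>-1$. So $z-C$ is $z-C(0)$ times a matrix invertible over $\OO$, and $R(z)$ also has order $-m_1\nu$. It follows that every branch has order at least $1/m_1$, and that $\rho(s)=m_1s$ for $s<1/m_1$. The lower bound will follow once we show that $\rho(s)-s$ is nondecreasing.

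Let $s<s'$. Choose generic complex numbers $w_1,\dots,w_m$, and put
\[
z_j=\lambda_j+w_j\e^{s'},\qquad \tilde f(z)=\prod_j(z-z_j).
\]
Then $\ord R(z_j)\ge-\rho(s')$, and $\ord(z_j-z_i)=\ord(z_j-\lambda_i)$ for $i\ne j$. Hence $f(z_j)/\tilde f'(z_j)$ has order $s'$. The matrix polynomial $fR$ has degree $m-1$, so Lagrange interpolation gives
\[
R(z)=\frac{\tilde f(z)}{f(z)}\sum_{j=1}^m\frac{f(z_j)}{\tilde f'(z_j)}\,\frac{R(z_j)}{z-z_j}.
\]
At $z=\lambda+w\e^s$ we have $\ord(z-z_j)=\ord(z-\lambda_j)\le s$. Therefore $\ord R(z)\ge s'-s-\rho(s')$, that is, $\rho(s)-s\le\rho(s')-s'$.

\emph{Sharpness.} Put $C(0)$ in Jordan form, with the blocks in decreasing order of size. For the upper bound, add $\e$ in the positions $(n_r,n_r+1)$, $1\le r<g$. All branches are then zero, and the $(1,n_r)$ entry of $R(z)$ is $\e^{r-1}z^{-n_r}$. So $\rho=\rho_+$.

For the lower bound, add $\e$ instead in the lower left corner of each block. The $i$th block then has determinant $z^{m_i}-\e$ in $z-C$. At $z=\lambda+w\e^s$, each linear factor of this determinant has order at most $s$, and all but at most one have order at most $1/m_i$. So the determinant has order at most $\min\{m_is,\ s+1-1/m_i\}\le\rho_-(s)$. The adjugate has entries in $\OO$, so $\rho=\rho_-$. \qed

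\subsection{Proof of Theorem \ref{main}}

(i) The matrix $W$ vanishes on $\ker P_{k-1}$. For $k\ge1$, its eigenvalues on the range of $P_{k-1}$ are $t^{-k}(\lambda_i-\mu_{k-1})$, where $\lambda_i$ runs over the $p$ branches that begin with $\mu_{k-1}$. They lie in $\OO$, and their residues are the coefficients $[t^k]\lambda_i$. So $\sigma_j$ is the $j$th power sum of these coefficients. By Newton's identities, $\chi_k(w)=\prod_i(w-[t^k]\lambda_i)$. For $k=0$, the same argument applies to all $n$ eigenvalues of $A$.

(ii) By induction, $P_{k-1}$ is a polynomial in $A$ over $\C((t))$, and so is $Q$. On each generalized eigenspace of $A$, the matrix $Q$ has a single eigenvalue $\xi\in\OO$. Its residue is $1$ if the eigenspace lies in the range of $P_k$, and $0$ otherwise.

So all eigenvalues of $Z=Q-Q^2$ have positive order, and the nonleading coefficients of its characteristic polynomial lie in $t\C[[t]]$. Let $\mathcal M$ be the $\C[[t]]$-module spanned by $I,Z,\dots,Z^{n-1}$. The Cayley--Hamilton theorem gives $Z\mathcal M\subset\mathcal M$ and $Z^n\mathcal M\subset t\mathcal M$. Hence $Z^j\in t^{\lfloor j/n\rfloor}\mathcal M$. Since $Z=O(t^{-2d})$, this proves the stated estimate, and the series in \eqref{proj} converges $t$-adically.

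Let $X$ be the right side of \eqref{proj}. It is again a polynomial in $A$ over $\C((t))$. We have
\[
2X-I=(2Q-I)\sum_{j\ge0}\binom{2j}{j}Z^j,\qquad (2Q-I)^2=I-4Z .
\]
The sum here is the binomial series for $(I-4Z)^{-1/2}$. So $(2X-I)^2=I$, and $X$ is idempotent. On each generalized eigenspace of $A$, the matrix $X$ has a single eigenvalue, with the same residue as $\xi$. An idempotent with a single eigenvalue is $0$ or $I$. Therefore $X=P_k$.

If $P_k\neq P_{k-1}$, then $p_k<p_{k-1}$. Since $p_0=m$, this happens at most $m-1$ times for $k\ge1$. For large $k$, only branches equal to $\lambda$ begin with $\mu_k$. So $\tr(AP)=p\lambda$, which is \eqref{alpha}.

(iii) Exactly $\gamma$ of the Smith exponents of $B$ are infinite. By Proposition \ref{toeplitz}(i), the condition on $L$ says that all the finite ones are at most $L$. By Proposition \ref{toeplitz}(ii) with $k=0$, the possible $\beta_0$ are the constant terms of the power series null vectors of $B$. The Smith form shows that these constant terms form a space of dimension $\gamma$.

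Suppose that $\beta_0,\dots,\beta_{k-1}$ are the first coefficients of a null vector of $B$. Let $b$ be the block vector with blocks
\[
b_j=\sum_{i<k}B_{k+j-i}\beta_i,\qquad 0\le j\le L .
\]
The next $L+1$ coefficients of that null vector solve $T_Ly=-b$. So this system is consistent, and $y=-Gb$ also solves it. The first block of this solution is $\beta_k$, and
\[
B\Big(\sum_{i<k}\beta_it^i+\sum_{j=0}^Ly_jt^{k+j}\Big)=O(t^{k+L+1}).
\]
By Proposition \ref{toeplitz}(ii), $\beta_0,\dots,\beta_k$ again begin a null vector. By induction, $Bx=0$ as a formal series.

Put $H_j=\sum_{i\ge1}B_{j+i}t^i$. Then \eqref{beta} says that
\[
x=\Big(I+\sum_{j=0}^L\Lambda_jH_j\Big)^{-1}\beta_0 ,
\]
so $x$ converges for small $t$. Independent vectors $\beta_0$ give independent vectors $x$.

(iv) Let $\lambda$ be a branch that begins with $\mu_{k-1}$. Then $\lambda+wt^k=\mu_{k-1}+(w+c)t^k$ with $c\in\OO$, and translating $w$ by $c$ preserves orders. So the largest Smith exponent of $A-\mu_{k-1}-wt^k$ over $\C(w)[[t]]$ is $q\rho(\lambda,k/q)$. By Proposition \ref{toeplitz}(i), this number is $L_k$. Thus $T_{L_k}(w)$ contains only the $A_j$ with $j\le\rho(k/q)$.

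Let $D_j$ be the least $t$-order of the $j\times j$ minors for generic $w$. Let $D_j(w_0)\ge D_j$ be the same quantity at $w=w_0$. By Proposition \ref{toeplitz}(i),
\[
\nul T_{L_k}(w_0)=\min_{0\le j\le n}\big\{D_j(w_0)+(n-j)(L_k+1)\big\}.
\]
The generic nullity is $D_n$. Every term with $j<n$ exceeds $D_n$, because the generic Smith exponents are at most $L_k$. So the rank drops exactly when $D_n(w_0)>D_n$. This happens exactly when $w_0$ is a root of the initial form of $\det(\mu_{k-1}+wt^k-A)$. Factoring the determinant over $\K$ shows that this initial form is a nonzero multiple of $\chi_k$. \qed

\subsection{Proof of Corollaries \ref{special}, \ref{trunc} and \ref{closed}}

For Corollary \ref{special} we may again assume that $A=C$. In (i) we have $\adj(\lambda_0-C(0))\ne0$. So the adjugate in \eqref{rho} has order $0$, and $\rho(\lambda,s)$ is the order of the determinant. This gives the formula for $N_{\rm val}$.

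Choose $v\in\C^m$ with $\adj(\lambda_0-C(0))v\ne0$. For every continuation $\tilde C$ and each of its branches $\tilde\lambda$, the eigenspace is spanned by the unit vector $\adj(\tilde\lambda-\tilde C)v$. If $M>\rho(s)$, then $M>s$, and the $s$-jet of this vector depends only on that of $\tilde\lambda$. So $N_{\rm vec}\le N_{\rm val}$, and equality follows from Theorem \ref{vec}. Under \eqref{generic}, $\ord(\lambda_i-\lambda_j)=1/m$ for $i\ne j$, which gives the last claim of (i).

For (ii), let $(z,y)$ be an approximate eigenpair of order $M>s+\theta$. Choose $i$ to maximize $\ord(z-\lambda_i)$. Then $\ord(z-\lambda_j)\le\ord(\lambda_i-\lambda_j)$ for $j\ne i$. Take a basis of $\OO^m$ that begins with an eigenvector $x$ for $\lambda_i$. In this basis $C$ is block upper triangular, with diagonal blocks $\lambda_i$ and $C''$, and $y=(y_1,y')^T$. We have
\[
\ord\big((C''-z)y'\big)\ge M,\qquad \ord\det(C''-z)\le\theta .
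\]
So $\ord y'\ge M-\theta>s$. Thus $y$ agrees with $x$ through order $s$, and then $z$ agrees with $\lambda_i$. Now apply Theorem \ref{vec}.

Corollary \ref{trunc} follows from Theorems \ref{val} and \ref{vec}, since a Taylor polynomial of $A$ is a continuation of its own coefficients.

For Corollary \ref{closed}, put $\zeta=e^{2\pi\sqrt{-1}/m}$. Since $\gcd(h,m)=1$, the branch $\lambda$ has at least $m$ distinct conjugates. So these are all the branches, and they are power series in $t=\e^{1/m}$. On the range of $P_0$, the eigenvalues of $F$ are
\[
z_l=\lambda(\zeta^lt)-\lambda_0=\alpha\zeta^{lh}t^h(1+y_l)^{1/m},\qquad 0\le l<m,
\]
where $y_l=O(t)$ are the corresponding eigenvalues of $Y$. Therefore
\[
\sum_{j\ge0}\binom{-i/m}{j}\tr(F^{i+1}Y^j)=\sum_lz_l^{i+1}(1+y_l)^{-i/m}=\alpha^it^{ih}\sum_l\zeta^{lhi}z_l .
\]
The coefficient of $t^{k+ih}$ on the right is $m\alpha^i\alpha_k$. The $j$th term on the left is $O(t^{(i+1)h+j})$, so only the terms with $j\le k-h$ contribute. This proves \eqref{closedform}. \qed

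\appendix
\section{Krylov determinants and Toeplitz matrices}

The first proposition is a form of the Hautus observability test \cite{Hautus}.

\begin{proposition}\label{krylov}
Let $X\in\K^{m\times m}$.
\begin{enumerate}
\item $\Kr(\ell,X+v\ell)=\Kr(\ell,X)$ for every column $v$.
\item If $X$ has an eigenspace of dimension greater than one, then $\Kr(\cdot,X)=0$. Otherwise $\Kr(\ell,X)=c\prod_{j=1}^m\ell y_j$ with $c\ne0$. Here the $y_j$ are unit eigenvectors of $X$, and every eigenvector occurs up to scaling.
\end{enumerate}
\end{proposition}

\begin{proof}
The row $\ell(X+v\ell)^i$ is $\ell X^i$ plus a combination of $\ell,\dots,\ell X^{i-1}$. This gives (i).

The common kernel of $\ell,\dots,\ell X^{m-1}$ is the largest $X$-invariant subspace of $\ker\ell$. So $\Kr(\ell,X)=0$ exactly when $\ell$ annihilates an eigenvector. If some eigenspace has dimension greater than one, every $\ell$ does so. Otherwise the zero set of the form $\Kr(\cdot,X)$, which has degree $m$, is a finite union of hyperplanes, one for each eigenspace. The factorization follows from the Nullstellensatz.
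\end{proof}

\begin{proposition}\label{toeplitz}
Let $B$ be an $n\times n$ matrix of formal power series in $t$ over a field. Let its Smith form be $\diag(t^{d_1},\dots,t^{d_n})$, with $d_1\le\dots\le d_n\le\infty$ and $t^\infty=0$. Put $D_0=0$ and $D_j=d_1+\dots+d_j$, the least $t$-order of the $j\times j$ minors.
\begin{enumerate}
\item We have
\[
\nul T_L[B]=\sum_i\min\{d_i,L+1\}=\min_{0\le j\le n}\{D_j+(n-j)(L+1)\}.
\]
In particular, $\nul T_L[B]-\nul T_{L-1}[B]=\#\{i:d_i>L\}$.
\item Suppose that all finite $d_i$ are at most $L$. If a power series $y$ satisfies $By=O(t^{k+L+1})$, then $y$ is congruent modulo $t^{k+1}$ to a power series null vector of $B$.
\end{enumerate}
\end{proposition}

\begin{proof}
The matrix $T_L[B]$ represents multiplication by $B$ modulo $t^{L+1}$. So both statements are unaffected when $B$ is multiplied on either side by an invertible power series matrix. For diagonal $B$ they follow entry by entry.
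\end{proof}

\end{document}
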